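# Poisson orders and quantization of homologically homogeneous PI algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a prime algebra that is a finite module over its center $Z$. Every formal deformation of $A$ makes it a Poisson order. We ask whether, conversely, the bracket of every Poisson order of finite global dimension comes from a deformation, and we show that in general it does not. When $A$ is homologically homogeneous, we prove that a Poisson bracket on $Z$ makes $A$ a Poisson order exactly when it preserves the ramification divisor. We then quantize every such bracket when $A$ is an order in a matrix algebra. In particular, Kontsevich's existence theorem holds for all noncommutative crepant resolutions, in every dimension. For other Brauer classes we obtain a quantization under a local condition at Poisson primes of height three. This condition holds whenever there are finitely many symplectic leaves.

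## 1. Introduction

### 1.1. Overview of the quantization problem and results in the paper

We work over $\mathbb C$. Let $A$ be an algebra that is a finite module over its center $Z$, and let $\{-,-\}$ be a Poisson bracket on $Z$. We say that $A$ is a *Poisson order* for this bracket if each Hamiltonian derivation $\{z,-\}$ extends to a derivation of $A$. This structure appears in the work of De Concini–Kac–Procesi [DKP] on quantum groups at roots of unity. It was formalized by Reshetikhin–Voronov–Weinstein [RVW] and Brown–Gordon [BG].

Poisson orders are usually obtained by specialization. A *quantization* of $(A,\{-,-\})$ is an $\hbar$-adically complete, $\hbar$-torsion-free $\mathbb C[[\hbar]]$-algebra $A_\hbar$ with $A_\hbar/\hbar A_\hbar=A$, such that
$$[\tilde z,\tilde w]\equiv\hbar\{z,w\}\pmod{\hbar^2}$$
for all lifts $\tilde z,\tilde w$ of elements $z,w\in Z$. The derivations $\hbar^{-1}[\tilde z,-]$ then make $A$ a Poisson order. We study the converse.

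**Problem 1.1.** Does every prime affine Poisson order of finite global dimension have a quantization?

Earlier results fall into two groups.

(A) Suppose that $A$ is commutative, hence smooth. Then the answer is yes, by Kontsevich [Ko1, Ko2] and Yekutieli [Ye]. For singular commutative algebras there are counterexamples due to Mathieu [Ma]. There are also existence theorems for local complete intersections, by Pridham [Pr], and for toric varieties, by Filip [Fi].

(B) Suppose that $A$ comes from a smooth Poisson space. Equivariant and twisted forms of Kontsevich's theorem apply to skew group algebras and Azumaya algebras [Do, BGNT]. The endomorphism algebra of a tilting bundle on a symplectic resolution is quantized by lifting the bundle, as in Boyarchenko [Bo] and Losev [Lo].

We do not assume that such a space exists. In this paper we

1. determine all brackets for which a homologically homogeneous algebra is a Poisson order;
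2. quantize all of them for orders in matrix algebras, and under a local condition for other orders; and
3. show that Problem 1.1 has a negative answer without homological homogeneity.

### 1.2. Poisson order structures and quantizations

The following is assumed everywhere except in Theorem 1.6 and Section 7.

**Hypothesis 1.2** $[A,Z,X,K,n,N]$**.** The algebra $A$ is prime and is a finite module over its finitely generated center $Z$. It is *homologically homogeneous* [BH]: it is a Cohen–Macaulay $Z$-module, and $\operatorname{gldim}A_{\mathfrak p}=\operatorname{ht}\mathfrak p$ for each prime $\mathfrak p$ of $Z$. Put $X=\operatorname{Spec}Z$, $K=\operatorname{Frac}Z$ and $n=\dim X$. Let $N$ be the PI degree of $A$.

Under this hypothesis $Z$ is normal [BH]. A height one prime $\mathfrak p$ is called *ramified* if $A_{\mathfrak p}$ is not Azumaya.

**Theorem 1.3** [Section 3]**.** *A derivation of $Z$ extends to $A$ if and only if it preserves every ramified prime. Thus $A$ is a Poisson order for a given bracket if and only if all ramified primes are Poisson ideals.*

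We say that $A$ has *quotient type* at a prime if it is formally Morita equivalent there to a twisted skew group algebra; see Definition 2.2. Our main result is the following.

**Theorem 1.4** [Sections 5 and 6]**.** *Suppose that $A$ is a Poisson order. Then it has a quantization in each of the following cases.*

1. *$A\otimes_ZK\cong M_N(K)$.*
2. *$A$ has quotient type at every Poisson prime of height three. This holds if $n\le2$, or if $X$ has finitely many symplectic leaves.*
3. *$A$ is Artin–Schelter regular of dimension three, and $\{Z_i,Z_j\}\subseteq Z_{\ge i+j}$ for all $i,j$.*

Following Van den Bergh [VdB], $A$ is a *noncommutative crepant resolution* if $Z$ is Gorenstein and $A=\operatorname{End}_Z(M)$ for a reflexive module $M$. Such an algebra has no ramified primes. Symplectic singularities have finitely many leaves [Ka]. The two theorems therefore give:

**Corollary 1.5.**

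1. *A noncommutative crepant resolution has a quantization for every Poisson bracket on its center.*
2. *If $X$ has symplectic singularities and $A$ has no ramified primes, then $A$ has a quantization, whatever its Brauer class.*

No commutative crepant resolution is needed here. For instance, the cone over $\operatorname{Gr}(2,5)$ is factorial and terminal, yet it has a noncommutative crepant resolution [ŠV].

The difficulty in Theorem 1.4 lies in codimension three. Away from a subset of codimension three, we realize $A$ by an Azumaya algebra on a smooth stack. Subsets of codimension four cause no trouble, as Kontsevich remarked in the commutative setting [Ko2, §4.1]. At a point of codimension three, however, there is an obstruction in local cohomology at each order in $\hbar$.

To remove these obstructions in case (1), we resolve each such point by a moduli space of modules. The resolutions exist only étale locally and depend on choices. We select the stability conditions so that they all agree in codimension two, and we glue them into one nonseparated stack.

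### 1.3. On the scope of the results

**Theorem 1.6** [Section 7]**.** *There is a prime Poisson order of finite global dimension in $M_3(\mathbb C(x_1,\dots,x_{10}))$, with center $\mathbb C[x_1,\dots,x_{10}]$, that has no quantization.*

So Problem 1.1 has a negative answer as stated, and Theorem 1.4(1) fails if homological homogeneity is weakened to finite global dimension. We do not prove that *every* homologically homogeneous Poisson order has a quantization. The remaining case is stated in Question 6.1.

## 2. Preliminary results on homologically homogeneous algebras

This section records the cohomological and local facts used later. We also write $A$ for the associated sheaf on $X$ and for its pullbacks to étale $X$-schemes.

### 2.1. Cohomology

**Lemma 2.1.** *Let $U\subseteq X$ be open, with complement $F$ of codimension at least three.*

1. *$H^0(U,A)=A$ and $H^1(U,A)=0$.*
2. *Let $X'\to X$ be étale, with $X'$ affine, and put $U'=U\times_XX'$. If the image of $X'$ contains all points of $F$ of codimension three in $X$, then $H^2(U,A)\to H^2(U',A)$ is injective.*

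*Proof.* Since $A$ is Cohen–Macaulay, $H^i_F(A)=0$ for $i\le2$. This gives (1). The Cousin resolution of $A$ embeds $H^2(U,A)=H^3_F(A)$ in $\bigoplus H^3_{\mathfrak p}(A_{\mathfrak p})$, where $\mathfrak p\in F$ runs over the primes of height three. So a nonzero class stays nonzero after localization at one of these primes. Part (2) follows by flat base change. $\square$

### 2.2. Local structure

**Definition 2.2** $[\widehat Z,\widehat A,k]$**.** Let $\mathfrak p$ have height $c$. Let $\widehat Z$ be the completed strict henselization of $Z_{\mathfrak p}$, let $k$ be its residue field, and put $\widehat A=A\otimes_Z\widehat Z$. We say that $A$ has *quotient type* at $\mathfrak p$ if $\widehat A$ is Morita equivalent to a twisted skew group algebra
$$S*_\gamma G,\qquad S=k[[x_1,\dots,x_c]],$$
where $G\subset\mathrm{GL}_c(k)$ is finite and $\gamma\in Z^2(G,k^\times)$.

In this situation $\widehat Z=S^G$, and $\widehat A=\operatorname{End}_S(P)^G$ for a progenerator $P$ over $S*_\gamma G$. The module $P$ is free over $S$.

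The next statement is the structure theorem for hereditary orders [Re, §39] in dimension one, and the theorem of Reiten–Van den Bergh [RV] in dimension two.

**Theorem 2.3.** *Consider a prime homologically homogeneous order whose center is complete local of dimension $c\le2$, with algebraically closed residue field $k$ of characteristic zero. It is Morita equivalent to an algebra $k[[x_1,\dots,x_c]]*_\gamma G$ as above.*

In particular, $A$ has quotient type at all primes of height at most two.

**Lemma 2.4** $[e(\mathfrak p),B_O]$**.** *Let $\mathfrak p$ have height one, and let $J$ be the Jacobson radical of $A_{\mathfrak p}$.*

1. *There is an integer $e=e(\mathfrak p)$ with $J^e=\mathfrak pA_{\mathfrak p}$, and $e>1$ exactly when $\mathfrak p$ is ramified. The dual of $A_{\mathfrak p}$ under the reduced trace is $J^{1-e}$.*
2. *Let $O\supseteq Z_{\mathfrak p}$ be an extension of discrete valuation rings with ramification index $e$ and uniformizer $u$. Then*
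$$B_O:=\sum_{j\ge0}u^{-j}J^jO\ \subset\ A\otimes_Z\operatorname{Frac}O$$
*is Azumaya over $O$, and $B_O\cap(A\otimes_ZK)=A_{\mathfrak p}$.*

*Proof.* We may complete and enlarge the residue fields. The order then becomes $\operatorname{End}_O(P)^{\mu_e}$, where $O=k[[u]]$ and every character of $\mu_e$ occurs in $P/uP$. The block matrix form of this order gives
$$J^j=(u^j\operatorname{End}_OP)^{\mu_e}\qquad(j\in\mathbb Z).$$
Part (1) follows. The modules $u^{-j}J^j$ are the $\mu_e$-eigenspaces of $\operatorname{End}_OP$. Hence $B_O=\operatorname{End}_OP$, which gives (2). $\square$

**Lemma 2.5.** *Suppose that some derivation $\delta$ of $A$ does not preserve the prime $\mathfrak p\subset Z$. If $\operatorname{ht}\mathfrak p=1$, then $\mathfrak p$ is unramified. If $\operatorname{ht}\mathfrak p=3$, then $A$ has quotient type at $\mathfrak p$.*

*Proof.* We use Zariski's splitting argument. Extend $\delta$ to $\widehat A$. After multiplying it by a central unit, we have $\delta(t)=1$ for some $t\in\mathfrak p$. The map
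$$a\longmapsto\sum_{i\ge0}\frac{(-t)^i}{i!}\,\delta^i(a)$$
is a ring homomorphism onto $C=\ker\delta$, with kernel $t\widehat A$. Thus $\widehat A=C[[t]]$.

The ring $C$ is prime and Cohen–Macaulay over its complete local center. Its global dimension and the dimension of its center both equal $\operatorname{ht}\mathfrak p-1$. If the height is one, then $C$ is a matrix algebra over $k$. If the height is three, apply Theorem 2.3 to $C$ and let $G$ fix $t$. $\square$

## 3. Orbifold models and Poisson order structures

Here we realize $A$ geometrically over a large open subset of $X$ and deduce Theorem 1.3. All stacks are quasi-compact and quasi-separated. A Poisson bracket on $Z$ defines a bivector $\pi$ on the smooth locus of $X$.

**Definition 3.1.** Let $V$ be an étale $X$-scheme. A *model of $A$ over $V$* consists of a smooth Deligne–Mumford stack $\mathcal X$, a birational morphism $f\colon\mathcal X\to V$, and an Azumaya algebra $\mathcal B$ on $\mathcal X$, such that
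$$f_*\mathcal B\cong A\ \text{ as $\mathcal O_V$-algebras},\qquad R^if_*\mathcal B=0\ \text{ for } i>0.$$
The model is *Poisson* if $\pi$ extends to a regular bivector on $\mathcal X$.

For curves and surfaces, constructions like the following one are due to Chan–Ingalls [CI] and Faber–Ingalls–Okawa–Satriano [FIOS].

**Proposition 3.2.** *There is a canonical open subset $U\subseteq X$, containing every point of quotient type, and a canonical model $(\mathcal X,\mathcal B)$ over $U$. Every vector field or bivector on the smooth locus of $X$ that is tangent to the ramified divisors lifts to $\mathcal X$.*

*Proof.* Call a quasi-finite morphism $V\to X$ a *chart* if $V$ is smooth and affine of dimension $n$, and each prime divisor of $V$ lying over a prime $\mathfrak p$ has ramification index $e(\mathfrak p)$. The images of the charts cover an open set $U_1$.

For two charts $V$ and $V'$, the normalization of $V\times_XV'$ is étale over both. This follows from Abhyankar's lemma and purity of the branch locus. As in [Vi, §2], the charts therefore glue to a smooth separated Deligne–Mumford stack with coarse moduli map $f\colon\mathcal X\to U_1$. In particular, $f_*$ is exact on quasi-coherent sheaves.

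Let $\mathcal B$ be the reflexive order whose localizations in codimension one, on each chart, are the algebras $B_O$ of Lemma 2.4. The sheaves $f_*\mathcal B$ and $A$ are reflexive and agree in codimension one, so they are equal. Remove from $U_1$ the image of the non-Azumaya locus of $\mathcal B$, and call the result $U$. We obtain a model over $U$.

Let $\mathfrak p$ be of quotient type, with $S$, $G$ and $P$ as in Definition 2.2. At a height one prime of $S$ the inertia group is cyclic, so $\gamma$ is trivial on it. All of its characters occur in the fiber of $P$, because $P$ is a progenerator. The proof of Lemma 2.4 now shows that $S$ has the ramification indices required of a chart. It also shows that $\operatorname{End}_SP$ localizes to the algebras $B_O$.

The cover $\operatorname{Spec}S\to\operatorname{Spec}\widehat Z$ is a $G$-torsor away from the singular locus and the ramified divisors. The homomorphism $Z^{\rm sh}_{\mathfrak p}\to\widehat Z$ is regular, so by Popescu's theorem it is a filtered colimit of smooth homomorphisms. Smooth base change for $G$-torsors then shows that the torsor descends to the corresponding open subset of $\operatorname{Spec}Z^{\rm sh}_{\mathfrak p}$.

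The normalization of $Z^{\rm sh}_{\mathfrak p}$ in the descended torsor has completion $S$. It is therefore regular, and it spreads out to a chart at $\mathfrak p$. The pullback of $\mathcal B$ to $S$ equals $\operatorname{End}_SP$, since both are reflexive and they agree in codimension one. This algebra is Azumaya, so $\mathfrak p\in U$.

Finally, at a general point of a ramified divisor, a chart has the form $t=u^e$. There $t\partial_t=\frac1e u\partial_u$. Tangent vector fields and bivectors thus lift to each chart in codimension one, and hence everywhere. $\square$

*Proof of Theorem 1.3.* The condition is necessary by Lemma 2.5. Conversely, let $\xi$ be a derivation of $Z$ that preserves the ramified primes, and lift it to the stack $\mathcal X$ of Proposition 3.2.

Derivations of $\mathcal B$ extending $\xi$ exist étale locally, and they form a torsor under $\mathcal B/\mathcal O_{\mathcal X}$. This sheaf is a direct summand of $\mathcal B$, by the reduced trace. By Theorem 2.3, $X\setminus U$ has codimension at least three. Hence
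$$H^1(\mathcal X,\mathcal B)=H^1(U,A)=0$$
by Lemma 2.1. So $\xi$ extends to a derivation of $\mathcal B$, and therefore to one of $H^0(\mathcal X,\mathcal B)=A$. $\square$

## 4. A gluing setting for quantization

Our aim in this section is to reduce quantization to the existence of models at points of codimension three. We use two known results.

A *DQ algebroid* is a stack of $\mathbb C[[\hbar]]$-linear categories deforming the structure sheaf. Étale locally it is given by a star product on $\mathcal O[[\hbar]]$.

**Theorem 4.1** (Pridham [Pr, Introduction])**.** *Every Poisson structure on a smooth Deligne–Mumford stack over $\mathbb C$ is induced by a DQ algebroid.*

**Theorem 4.2** (Rydh [Ry])**.** *Let $\mathcal W\subseteq\mathcal X'$ be an open immersion of Deligne–Mumford stacks, and let $\mathcal W\to\mathcal X$ be representable, étale and of finite presentation. Then the pushout $\mathcal P=\mathcal X\sqcup_{\mathcal W}\mathcal X'$ exists as a Deligne–Mumford stack. The map $\mathcal X\to\mathcal P$ is an open immersion, the map $\mathcal X'\to\mathcal P$ is representable and étale, and the square is cartesian. Quasi-coherent sheaves on $\mathcal X$ and $\mathcal X'$ that are identified on $\mathcal W$ glue to $\mathcal P$.*

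**Proposition 4.3.** *Let $(\mathcal X,\mathcal B)$ be a Poisson model over an open set $U$ whose complement has codimension at least three. Suppose that each point of $X\setminus U$ of codimension three has an affine étale neighborhood $X'$ carrying a Poisson model $(\mathcal X',\mathcal B')$. Suppose also that this model is isomorphic, over $U'=U\times_XX'$, to the pullback of $(\mathcal X,\mathcal B)$. Then $A$ has a quantization.*

*Proof.* There are finitely many such points. Taking a disjoint union, we may use a single $X'$, possibly empty. Put $\mathcal W=\mathcal X\times_UU'$ and form the pushout $\mathcal P$. It is smooth. The Azumaya algebras glue by assumption, and the bivectors glue because they agree generically.

Let $\mathcal G\to\mathcal P$ be the $\mu_N$-gerbe of rank $N$ bundles with trivialized determinant that split the Azumaya algebra. Let $\mathcal T$ be its tautological bundle. The stack $\mathcal G$ is étale over $\mathcal P$, so it is Poisson. Theorem 4.1 provides a DQ algebroid $\mathscr A$ on it.

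Write $\mathcal G_{\mathcal X}$, $\mathcal G_{\mathcal X'}$ and $\mathcal G_{\mathcal W}$ for the pullbacks of $\mathcal G$. Pushforward along the gerbe is exact. Therefore the cohomology groups of $\mathcal End\,\mathcal T$ on these three stacks are, respectively,
$$H^i(U,A),\qquad H^i(X',A),\qquad H^i(U',A).$$

An *$m$-th lift* of $\mathcal T$ is a locally free right $\mathscr A/\hbar^{m+1}$-module that reduces to $\mathcal T$. Locally, lifts exist and are unique up to isomorphism. So the obstruction to extending an $m$-th lift by one order lies in $H^2(\mathcal End\,\mathcal T)$, and it is compatible with étale pullback. When it vanishes, the extensions form a torsor under $H^1(\mathcal End\,\mathcal T)$.

On $\mathcal G_{\mathcal X'}$ there is a compatible sequence of lifts $\mathcal T'_m$, because $X'$ is affine. On $\mathcal G_{\mathcal W}$ any two $m$-th lifts are isomorphic, because $H^1(U',A)=0$.

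Suppose that a lift $\mathcal T_m$ has been constructed on $\mathcal G_{\mathcal X}$. Its pullback to $\mathcal G_{\mathcal W}$ is isomorphic to the restriction of $\mathcal T'_m$, and so it extends by one order. Hence the obstruction of $\mathcal T_m$ maps to zero in $H^2(U',A)$. By Lemma 2.1(2), the obstruction is zero. By induction we obtain compatible lifts $\mathcal T_m$ on $\mathcal G_{\mathcal X}$ for all $m$.

Put $A_m=\operatorname{End}(\mathcal T_m)$. By Lemma 2.1(1), there are exact sequences
$$0\longrightarrow A\xrightarrow{\ \hbar^m\ }A_m\longrightarrow A_{m-1}\longrightarrow0.$$
Thus $A_\hbar=\varprojlim A_m$ is complete and $\hbar$-torsion-free, and it reduces to $A$.

Locally, endomorphisms are matrices over a star product. Lifts of $z,w\in Z$ have the form $z\cdot1+\hbar a$ and $w\cdot1+\hbar b$. Their commutator is $\hbar\{z,w\}$ modulo $\hbar^2$, so $A_\hbar$ is a quantization. $\square$

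## 5. Quantization of orders in matrix algebras

We now prove Theorem 1.4(1). Throughout this section $A$ is a Poisson order and $A\otimes_ZK=M_N(K)$. We first pass to a graded noncommutative crepant resolution of dimension $n+1$. We then construct the models required by Proposition 4.3.

### 5.1. The canonical cover

The following is a $\mathbb Z$-graded form of a construction of Stafford–Van den Bergh [SV]. We use their result that $\omega_A=\operatorname{Hom}_Z(A,\omega_Z)$ is an invertible $A$-bimodule.

**Notation 5.1** $[\widetilde A,\widetilde Z,\widetilde X,\lambda]$**.** Fix a nonzero rational $n$-form $\Omega$. Together with the reduced trace, it identifies $\omega_A$ with a fractional ideal in $M_N(K)$. Put
$$\widetilde A=\bigoplus_{i\in\mathbb Z}\omega_A^{\,i}\,\tau^i\ \subset\ M_N(K)[\tau^{\pm1}].$$
Let $\widetilde Z$ be its center and let $\widetilde X=\operatorname{Spec}\widetilde Z$. Replacing $\Omega$ by $h\Omega$ replaces $\tau$ by $h\tau$. So the rational form $\lambda=\Omega/\tau$ on $\widetilde X$ does not depend on $\Omega$.

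**Lemma 5.2.**

1. *The group $\mathbb G_m$ acts on $\widetilde X$ with finite stabilizers and geometric quotient $X$.*
2. *The algebra $\widetilde A$ is homologically homogeneous of dimension $n+1$ and has no ramified primes.*
3. *The variety $\widetilde X$ is Gorenstein, and $\nu=d\log\tau\wedge\lambda$ generates its canonical sheaf.*
4. *The form $\iota_\pi\lambda:=\tau^{-1}\iota_\pi\Omega$ is regular on the smooth locus of $\widetilde X$.*

*Proof.* Put $\Delta=\sum_{\mathfrak p}(1-1/e(\mathfrak p))\,\mathbb V(\mathfrak p)$. By Lemma 2.4(1),
$$\widetilde Z=\bigoplus_{i\in\mathbb Z}H^0\big(X,\lfloor i(K_X+\Delta)\rfloor\big)\,\tau^i.$$

We check that $K_X+\Delta$ is $\mathbb Q$-Cartier. At a prime $\mathfrak q$, tensoring with $\omega_A$ permutes the finitely many simple $A_{\mathfrak q}$-modules. For sufficiently divisible $m$, the projective modules $(\omega_A^m)_{\mathfrak q}$ and $A_{\mathfrak q}$ therefore have isomorphic tops. Thus $(\omega_A^m)_{\mathfrak q}=A_{\mathfrak q}w$ for some $w$. The reduced norm of $w$ generates $\mathcal O(mN(K_X+\Delta))$ at $\mathfrak q$, as one checks in codimension one.

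It follows that, locally on $X$, both $\widetilde Z$ and $\widetilde A$ are finite over a central subring $Z[s^{\pm1}]$, where $s$ has positive degree. This proves (1).

Each $\omega_A^i$ is projective over $A$, so $\widetilde A$ is Cohen–Macaulay. Since $\widetilde A$ is strongly $\mathbb Z$-graded, its global dimension is at most $n+1$. It is therefore homologically homogeneous.

The ring $\widetilde Z$ is a direct summand of $\widetilde A$, so it is Cohen–Macaulay too. All remaining assertions can thus be checked over the generic point of a prime divisor of $X$.

Choose local coordinates $t,y_2,\dots,y_n$ in which the divisor is $t=0$, and take $\Omega=dt\wedge dy$. Let $e$ and $J$ be as in Lemma 2.4, and set
$$v=t\tau^{-1},\qquad s=t^{1-e}\tau^e.$$
Then $s$ is a unit, the functions $v,s,y_2,\dots,y_n$ are coordinates on $\widetilde X$, and $t=sv^e$. Here
$$\widetilde A=\bigoplus_iJ^iv^{-i},\qquad \nu=d\log s\wedge dv\wedge dy.$$
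The algebra is Azumaya by Lemma 2.4(2), and $\nu$ has no zero or pole. This completes (2) and (3).

If $e=1$, then $\tau$ is a unit and (4) is clear. If $e>1$, Theorem 1.3 shows that $\pi$ is tangent to the divisor. Then $\iota_\pi\Omega=t\beta+dt\wedge\beta'$ for regular forms $\beta$ and $\beta'$. Hence
$$\iota_\pi\lambda=v\beta+(v\,d\log s+e\,dv)\wedge\beta'$$
is regular. $\square$

**Notation 5.3** $[M,\widetilde M,X_0,Y,\mathcal Q]$**.** Choose a $Z$-reflexive $A$-lattice $M\subset K^N$, and put $\widetilde M=\widetilde A\otimes_AM$. The latter is reflexive over $\widetilde Z$. Since $\widetilde A$ is reflexive and is Azumaya in codimension one,
$$\widetilde A=\operatorname{End}_{\widetilde Z}(\widetilde M).$$
So $\widetilde A$ is a noncommutative crepant resolution.

Let $X_0\subseteq X$ be the open set on which $M$ is projective over $A$. Maximal Cohen–Macaulay modules over a homologically homogeneous ring are projective. Hence $X_0$ contains every point of codimension at most two.

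Let $Y\to\widetilde X$ be the closure of the generic point in the Grassmannian of rank $N$ quotients of $\widetilde M$. Its tautological quotient $\mathcal Q$ is the pullback of $\widetilde M$ modulo torsion, so $\widetilde A$ acts on $\mathcal Q$. The pair $(Y,\mathcal Q)$ is $\mathbb G_m$-equivariant, and its formation commutes with étale base change on $X$.

### 5.2. Moduli spaces in codimension three

We need Van den Bergh's version of the Bridgeland–King–Reid theorem. Given a linear form $\theta$ on dimension vectors, call a module $V$ *$\theta$-stable* if $\theta(V)=0$ and $\theta(V')>0$ for all submodules $0\ne V'\subsetneq V$.

**Theorem 5.4** ([VdB, §6.2 and Theorem 6.3.1])**.** *Let $\Lambda=\operatorname{End}_R(L)$ be a noncommutative crepant resolution of an affine Gorenstein domain $R$. Let $1=\sum\varepsilon_i$ be a decomposition into orthogonal idempotents, and put $\alpha=(\operatorname{rank}\varepsilon_iL)_i$. Suppose that $\theta(\alpha)=0$ and that $\theta(d)\ne0$ for $0<d<\alpha$.*

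*Then the $\theta$-stable modules of dimension vector $\alpha$ have a fine moduli space, projective over $R$. Let $W$ be its reduced component birational to $\operatorname{Spec}R$, and let $\mathcal M$ be the universal module on $W$. If*
$$\dim(W\times_RW)\le\dim R+1,$$
*then $W$ is a crepant resolution of $\operatorname{Spec}R$, and $\mathbf R\!\operatorname{End}_W(\mathcal M)=\Lambda$.*

**Proposition 5.5.** *Let $\mathfrak p\in X$ have codimension at most three. There is an affine étale neighborhood $X'$ of $\mathfrak p$ and a Poisson model over $X'$ that agrees, over $X_0\times_XX'$, with the pullback of $([Y/\mathbb G_m],\mathcal End\,\mathcal Q)$.*

*Proof.* **Step 1: the stability condition.** Over the strict henselization at $\mathfrak p$, the algebra $A$ is semiperfect. So on some connected affine étale neighborhood $X'$ there are orthogonal idempotents $\varepsilon_i$ with sum $1$, such that $M$ has a finite resolution by finite sums of the modules $A\varepsilon_i$. We change base to $X'$ without changing notation.

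For a finite-dimensional $\widetilde A$-module $V$, put
$$\chi(V)=\sum_j(-1)^j\dim\operatorname{Ext}^j_{\widetilde A}(\widetilde M,V).$$
The resolution shows that $\chi$ is an integral linear form in the dimension vector $(\dim\varepsilon_iV)_i$. Put $\alpha=(\operatorname{rank}\varepsilon_iM)_i$. Taking $V$ to be a general fiber of $\widetilde M$ gives $\chi(\alpha)=1$. In particular, $\alpha$ is indivisible. Define
$$\theta_0(V)=\dim V-N\chi(V).$$

We have $\theta_0(\alpha)=0$. Perturb $\theta_0$ to a rational linear form $\theta$ with $\theta(\alpha)=0$, and with $\theta(d)\ne0$ for $0<d<\alpha$. Take the perturbation small enough that $\theta(d)$ has the sign of $\theta_0(d)$ whenever $0<d<\alpha$ and $\theta_0(d)\ne0$. Let $W\to\widetilde X$ and $\mathcal M$ be as in Theorem 5.4.

**Step 2: the model.** The grading gives an action of $\mathbb G_m$ on $(W,\mathcal End\,\mathcal M)$. The image in $\widetilde X$ of each component of $W\times_{\widetilde X}W$ is closed and $\mathbb G_m$-stable. It is therefore the preimage of a closed subset of $X'$ of the same codimension.

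Shrink $X'$ so that all these subsets contain the chosen point over $\mathfrak p$. Each then has codimension $c\le3$. Since $W$ is irreducible and birational to $\widetilde X$, its fiber over a point of codimension $c\ge1$ has dimension at most $c-1$. Every component other than the diagonal thus has dimension at most
$$(n+1-c)+2(c-1)\le n+2.$$

By Theorem 5.4, $W$ is a crepant resolution and $\mathbf R\Gamma(W,\mathcal End\,\mathcal M)=\widetilde A$. Put $\mathcal X'=[W/\mathbb G_m]$. This is a smooth Deligne–Mumford stack by Lemma 5.2(1). Taking parts of degree zero shows that $(\mathcal X',\mathcal End\,\mathcal M)$ is a model of $A$ over $X'$.

**Step 3: the bivector.** Since $\widetilde X$ has a crepant resolution, its singularities are canonical. By Greb–Kebekus–Kovács–Peternell [GKKP, Theorem 1.4], every differential form on the smooth locus of a klt variety extends to any resolution. So $\iota_\pi\lambda$ is regular on $W$.

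By crepancy, $\nu$ has no zero on $W$. The Euler vector field $E$ has no zero either, because the stabilizers are finite. Hence $\lambda=\iota_E\nu$ generates the pullback of $\omega_{\mathcal X'}$. Contraction with $\lambda$ identifies the pullback of $\bigwedge^2T_{\mathcal X'}$ with a subbundle of $\Omega_W^{n-2}$. Therefore $\pi$ is regular on $\mathcal X'$.

**Step 4: comparison over $X_0$.** Over $X_0$ the module $\widetilde M$ is projective. So $\chi(V)=\dim\operatorname{Hom}(\widetilde M,V)$ for modules supported there. If such a module $V$ has dimension vector $\alpha$, there is a nonzero map $\varphi\colon\widetilde M\to V$, unique up to a scalar. We claim that $V$ is $\theta$-stable exactly when $\varphi$ is surjective.

If $\varphi$ is surjective, every submodule $0\ne V'\subsetneq V$ has $\chi(V')=0$. Then $\theta_0(V')=\dim V'>0$. If $\varphi$ is not surjective, its image $V'$ has $\chi(V')=1$. Then $\theta_0(V')=\dim V'-N<0$. The claim follows from the choice of $\theta$.

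Over $X_0$, the fibers of $\mathcal Q$ are therefore stable, and they define a morphism $Y\to W$. In the other direction, $\mathcal L=\mathcal Hom_{\widetilde A}(\widetilde M,\mathcal M)$ is a line bundle over this locus. By the claim, $\mathcal M\otimes\mathcal L^{-1}$ is a quotient of the pullback of $\widetilde M$. This defines a morphism $W\to Y$.

The two morphisms are generically inverse to each other. Both schemes are integral and separated, so the morphisms are inverse isomorphisms. They are equivariant, and they identify $\mathcal End\,\mathcal Q$ with $\mathcal End\,\mathcal M$. $\square$

### 5.3. Proof of Theorem 1.4(1)

Apply Proposition 5.5 at every point of codimension at most two. Let $U$ be the intersection of $X_0$ with the union of the images of the resulting neighborhoods. Then $X\setminus U$ has codimension at least three.

Being a Poisson model is an étale local condition. So $([Y/\mathbb G_m],\mathcal End\,\mathcal Q)$ restricts to a Poisson model over $U$. Since $U\subseteq X_0$, Proposition 5.5 extends this model over an étale neighborhood of each point of codimension three. Proposition 4.3 now gives a quantization. $\square$

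## 6. Quantization for other Brauer classes

For the other two parts of Theorem 1.4 we use the model $(\mathcal X,\mathcal B)$ over $U$ from Proposition 3.2. It is Poisson by Theorem 1.3.

*Proof of Theorem 1.4(2).* If a prime of height three is not Poisson, some derivation of $A$ fails to preserve it. By Lemma 2.5, $A$ has quotient type there. Together with the hypothesis, this shows that $X\setminus U$ has codimension at least four. So Proposition 4.3 applies with $X'$ empty.

If $n\le2$, there are no primes of height three. If $X$ has finitely many symplectic leaves, every irreducible Poisson subvariety, including $X$, contains an open leaf. All Poisson primes then have even height. $\square$

*Proof of Theorem 1.4(3).* The construction in Proposition 3.2 commutes with smooth base change. So the grading action of $\mathbb G_m$ preserves $U$ and lifts to $(\mathcal X,\mathcal B)$. The set $X\setminus U$ is finite, and hence contains at most the vertex. Remove the vertex from $U$ if necessary.

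Give $\mathbb A^1$ a coordinate $t$ of degree $-1$, and put
$$\mathcal X'=[(\mathcal X\times\mathbb A^1)/\mathbb G_m].$$
This is a smooth Deligne–Mumford stack, and $\mathcal B$ induces an Azumaya algebra $\mathcal B'$ on it. The rule $z\mapsto zt^{\deg z}$ defines a morphism $\mathcal X'\to X$. The preimage of $U$ is the locus $t\ne0$, which is $\mathcal X$. Moreover,
$$H^i(\mathcal X',\mathcal B')=H^i(U,A)_{\ge0}.$$

This group is $A$ for $i=0$, and it vanishes for $i=1$ and $i\ge3$. It also vanishes for $i=2$. Indeed, $H^2(U,A)$ is the top local cohomology of $A$, which lies in negative degrees because $A$ is Artin–Schelter regular. So $(\mathcal X',\mathcal B')$ is a model over all of $X$.

By hypothesis, $\pi=\sum_{d\ge0}\pi_d$ with $\pi_d$ homogeneous of degree $d$. The invariant bivector $\sum_dt^d\pi_d$ descends to $\mathcal X'$ and extends $\pi$. Apply Proposition 4.3 to this model. $\square$

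**Question 6.1.** Does every homologically homogeneous Poisson order have a quantization?

By Theorem 1.4, a counterexample must have a nontrivial Brauer class, and it must have a Poisson prime of height three that is not of quotient type.

## 7. A Poisson order of finite global dimension with no quantization

We prove Theorem 1.6 by building Mathieu's nonreduced example [Ma] into a prime order. The argument also excludes the specializations of higher level introduced in [WWY].

*Proof of Theorem 1.6.* Let $\mathfrak g=\mathfrak{so}_5$, and let $R=S(\mathfrak g)$ with its linear Poisson bracket. Let $\mathfrak m=\mathfrak gR$, and put
$$A=\begin{pmatrix}R&R&R\\ \mathfrak m&R&R\\ \mathfrak m^2&\mathfrak m&R\end{pmatrix}.$$
This is a prime order with center $R$. Since $\mathfrak m$ is a Poisson ideal, Hamiltonian derivations act entrywise on $A$. So $A$ is a Poisson order.

**Global dimension.** Away from $\mathfrak m$, the algebra $A$ is a matrix algebra over a regular ring. At $\mathfrak m$ it has three simple right modules $S_1,S_2,S_3$. Its rows are projective modules $P_1\supset P_2\supset P_3$.

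The module $S_1=P_1/P_2$ has finite projective dimension. The composition factors of $P_2/P_3$ are one copy of $S_2$ and copies of $S_1$, so $S_2$ has finite projective dimension too. Since $P_1$ is free over $R$, the Koszul complex gives a finite projective resolution of $P_1/\mathfrak mP_1$. This module has composition factors $S_1,S_2,S_3$, so $S_3$ has finite projective dimension. Hence $\operatorname{gldim}A<\infty$.

**Nonexistence.** Suppose that $A_\hbar$ is a complete flat deformation of $A$. Suppose that, for some $\ell\ge1$, the elements of $R$ have lifts satisfying
$$[\tilde z,A_\hbar]\subseteq\hbar^\ell A_\hbar,\qquad[\tilde z,\tilde w]\equiv\hbar^\ell\{z,w\}\pmod{\hbar^{\ell+1}}.$$
A quantization is the case $\ell=1$.

Lift the diagonal idempotents to orthogonal idempotents $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put $R_\hbar=\varepsilon_1A_\hbar\varepsilon_1$, and lift the matrix unit $E_{13}$ to $u\in\varepsilon_1A_\hbar\varepsilon_3$. By completeness, $\varepsilon_1A_\hbar\varepsilon_3=u\,\varepsilon_3A_\hbar\varepsilon_3$. Therefore
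$$I=u\,\varepsilon_3A_\hbar\varepsilon_1$$
is a two-sided ideal of $R_\hbar$.

Multiplication by $u$ maps $\varepsilon_3A_\hbar\varepsilon_1$ to $R_\hbar$, and modulo $\hbar$ it is the inclusion $\mathfrak m^2\subset R$. So $B=R_\hbar/I$ is a flat deformation of $R/\mathfrak m^2=\mathbb C\oplus\mathfrak g$. It is free of rank $11$ over $\mathbb C[[\hbar]]$.

Since $[\tilde z,\varepsilon_1]\in\hbar^\ell A_\hbar$, we have
$$[\varepsilon_1\tilde z\varepsilon_1,\ \varepsilon_1\tilde w\varepsilon_1]\equiv\varepsilon_1[\tilde z,\tilde w]\varepsilon_1\pmod{\hbar^{2\ell}}.$$
Thus $\hbar^{-\ell}[-,-]$ is a Lie bracket on $B/\mathbb C[[\hbar]]1$ that reduces to the bracket of $\mathfrak g$. Its Killing form is therefore nondegenerate.

Let $F$ be an algebraic closure of $\mathbb C((\hbar))$, and put $B_F=B\otimes F$. The Lie algebra $B_F/F1$ is semisimple. The Jacobson radical and the center of $B_F$ map to solvable ideals of it, so both lie in $F1$. It follows that $B_F$ is a matrix algebra over $F$. This is impossible, because $11$ is not a square. $\square$
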